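\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\lcm}{lcm}

\title{On the orders and the structure of irreducible $n$-ary quasigroups with reducible retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-ary quasigroup is critical if it is permutably irreducible but becomes permutably reducible whenever one variable is fixed. Krotov constructed critical quasigroups of every even arity $n\ge4$ and every order divisible by $4$, and left open the cases of odd arity and of other orders. For every $n\ge4$ we determine all the orders of critical $n$-ary quasigroups. In particular, they exist for every $n\ge 4$ in the orders $8$ and $27$, and for even $n$ in every even order greater than $2$. For odd $n$, the finite orders that occur are those of the non-abelian groups with nontrivial centre. For $n\ge5$ we also describe all critical $n$-ary quasigroups, in terms of groups that are products of two normal subgroups.
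\end{abstract}

\section{Introduction}\label{s:intro}

An \emph{$n$-ary quasigroup}, or \emph{$n$-quasigroup}, of order $q=|\Sigma|$ is an operation $\Sigma^n\to\Sigma$ that is bijective in each argument. We identify it with its graph $Q\subseteq\Sigma^V$, $|V|=n+1$, which we call a \emph{code} of length $n+1$. Thus arbitrary values of any $n$ coordinates extend to exactly one codeword. Two codes are \emph{equivalent} if they differ by a permutation of the coordinates and by bijective renamings of the symbols in each coordinate. Fixing some coordinates gives a shorter code, a \emph{retract} of $Q$; we denote retracts by $Q_{i=a}$, $Q_{i=a,j=b}$. A nonempty proper subset $X\subset V$ is a \emph{split} of $Q$ if
\begin{equation}\label{e:split}
x\in Q\iff g(x_X)=h(x_{V\setminus X})
\end{equation}
for some quasigroups $g$ and $h$. The split is \emph{nontrivial} if $2\le|X|\le|V|-2$, and $Q$ is (permutably) \emph{reducible} if it has a nontrivial split. Following \cite{BK}, we call $Q$ \emph{critical} if it is irreducible and all the retracts $Q_{i=a}$ are reducible. This is possible only for $n\ge4$.

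Krotov \cite{K1} constructed critical $n$-quasigroups of order $4r$ for all even $n\ge4$. He asked about odd $n$ and about the other orders, and reported that a computer search excludes order $4$ for $n=5,7$. An example with $n=4$, $q=6$ is mentioned at the end of \cite{K3}. Completing \cite{K2}, Krotov and Potapov \cite[Theorem~1]{KP} proved that
\begin{itemize}
\item every irreducible $n$-quasigroup, $n\ge4$, has an irreducible retract of arity $n-1$ or $n-2$.
\end{itemize}
They also showed that no quasigroup of prime order is critical, and listed odd arities and composite orders $q\not\equiv0\bmod4$ as unsolved. Critical quasigroups are the obstacle to induction on the arity, as in the characterization of the quasigroups of order $4$ \cite{KP4}. For the related switching separability of graphs, the critical objects were classified by Bespalov \cite{Bes} and, modulo an arbitrary integer, by Bespalov and Krotov \cite{BK}. They exist only for an even modulus and in the case corresponding to even $n$, and it was suggested in \cite{BK} that there are no critical quasigroups of odd order.

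In this paper we find all pairs $(n,q)$ for which a critical $n$-quasigroup of order $q$ exists (Theorem~\ref{t:main}). Odd arities and odd orders both occur, because of examples coming from non-abelian groups. For $n\ge5$ we describe all the critical $n$-quasigroups (Theorem~\ref{t:struct}). For $n=4$ we determine the orders but do not give such a description.

Besides the theorem displayed above, we use several earlier ideas. The first step of Lemma~\ref{l:cycle} comes from \cite{K2,KP}. Arranging the separable pairs in a cycle is the method of \cite{BK} for graphs, which parallels the theory of critically indecomposable structures \cite{ST}. Lemma~\ref{l:coord} begins with a form of the generalized associativity argument \cite{ABH}, and the group built there is modelled on the Peiffer product \cite{GH}.

Section~\ref{s:q} gives the construction and the main theorem. Section~\ref{s:struct} shows that the construction is exhaustive for $n\ge5$, and Section~\ref{s:four} treats $n=4$. In Section~\ref{s:orders} we find the orders that the construction produces. Section~\ref{s:bool} answers a question from \cite{K1} on Boolean functions.

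\section{$n$-Quasigroups and products of two normal subgroups}\label{s:q}

A \emph{completion} of a word $y\in\Sigma^X$ is a word $z\in\Sigma^{V\setminus X}$ with $(y,z)\in Q$. The set $X$ is a split if and only if any two words of $\Sigma^X$ with a common completion have the same completions. Indeed, in that case the sets of completions can serve as the values of $g$ in (\ref{e:split}). If some coordinate outside $X$ is written as a function $F$ of the others, the condition says that an equality $F(y,z)=F(y',z)$, where $y,y'\in\Sigma^X$, holds for all $z$ as soon as it holds for one. Splits are inherited by retracts, and the following facts are also standard.

\begin{lemma}\label{l:split}
{\rm(a)} If $X$, $Y$ are splits, $X\cap Y\ne\emptyset$ and $X\cup Y\ne V$, then $X\cap Y$ and $X\cup Y$ are splits.\\
{\rm(b)} Let $X$ be a split of $Q$, $|X|\ge2$, and $i\in X$. Every split $Y\subseteq V\setminus X$ of $Q_{i=a}$ is a split of $Q$.
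\end{lemma}
\begin{proof}
(a) Write a coordinate outside $X\cup Y$ as a function $F$ of the others. An equality between values of $F$ at two words that differ only in $X\cap Y$ survives a common change of the arguments outside $X$, and a common change of those outside $Y$. So $X\cap Y$ is a split. For the union, pass to complements.

(b) In (\ref{e:split}), $g$ remains surjective when $x_i$ is fixed. So for $Q$ and for $Q_{i=a}$ the assertion that $Y$ is a split has the same meaning: $h(y,z)=h(y',z)$, where $y,y'\in\Sigma^Y$, holds for all $z$ if it holds for one.
\end{proof}

Let $\ell\ge5$ and $\mathbb Z_\ell=\{1,\dots,\ell\}$, with indices taken modulo $\ell$. We call a code \emph{cyclic} if its coordinates can be named so that
\begin{itemize}
\item $V=\mathbb Z_\ell$, or $V=\mathbb Z_\ell\cup\{\infty\}$ and $\ell$ is odd;
\item $\{i-1,i+1\}$ is a split of $Q_{i=a}$ for all $i\in\mathbb Z_\ell$ and $a\in\Sigma$.
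\end{itemize}
(The term does not mean invariance under a shift.)

\begin{lemma}\label{l:pairs}
A reducible cyclic code has a split $\{i-1,i+1\}$, or else $V=\mathbb Z_\ell$ and it has a split $\{i-1,i\}$.
\end{lemma}
\begin{proof}
Suppose that no pair $\{i-1,i+1\}$ is a split. Let $X$ be a nontrivial split, $i\in X\cap\mathbb Z_\ell$ and $i+1\notin X$. By Lemma~\ref{l:split}(b), $i-1\in X$. Applying Lemma~\ref{l:split}(a) to $X\setminus\{i\}$ and $\{i-1,i+1\}$, we see that $V\setminus(X\cup\{i+1\})$ is a split of $Q_{i=a}$. By Lemma~\ref{l:split}(b) it is a split of $Q$, and so is $X\cup\{i+1\}$.

Start with a nontrivial split contained in $\mathbb Z_\ell$ and enlarge it in this way until its complement $Y$ has two elements. Note that $\infty\in Y$ if $\infty\in V$. Take $i\in Y\cap\mathbb Z_\ell$ with $i+1\notin Y$. The first paragraph, applied to $Y$, gives $Y=\{i-1,i\}$.
\end{proof}

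We now give the construction. Let $P=AB$ be a group with normal subgroups $A$ and $B$. Let $\sigma$ be an automorphism of $P$ that either preserves both $A$ and $B$ (the \emph{even} case) or interchanges them (the \emph{odd} case). Let $f$ be a function on $P$ such that
\begin{equation}\label{e:trace}
f(gw)=f(w\,\sigma(g))\qquad\text{for all } g,w\in P.
\end{equation}
We call $(P,A,B,\sigma,f)$ a \emph{datum} of order $|A|$ if it is of one of two types.
\begin{itemize}
\item \emph{Type I.} $f$ is the indicator function of a set $S\ni1$ that meets each coset of $A$ and each coset of $B$ in exactly one element. Then (\ref{e:trace}) means that $gS=S\sigma(g)$ for all $g$.
\item \emph{Type II.} $\sigma$ is odd, and $f$ maps each coset of $A$ and each coset of $B$ bijectively onto a set $\Sigma$.
\end{itemize}
In both cases $|A|=|B|$. Take $\ell\ge5$ of the same parity as $\sigma$. Let $x_i$ range over $A$ for odd $i$ and over $B$ for even $i$, $1\le i\le\ell$. The \emph{code of the datum} is defined by
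\begin{equation}\label{e:constr}
x_1x_2\cdots x_\ell\in S\quad\text{(type I, $n=\ell-1$)},\qquad
x_\infty=f(x_1x_2\cdots x_\ell)\quad\text{(type II, $n=\ell$)}.
\end{equation}
It is a code, since the product runs bijectively through a coset of $A$ or $B$ when one factor varies. A datum is \emph{proper} if $[A,B]\ne1$ and, in addition,
\begin{itemize}
\item for type I, $S$ is not a subgroup;
\item for type II, every fibre of $f$ is a coset of a subgroup.
\end{itemize}

\begin{lemma}\label{l:datum}
The code $Q$ of a datum is cyclic. Moreover, for every $i\in\mathbb Z_\ell$:\\
{\rm(a)} $\{i-1,i+1\}$ is a split if and only if $[A,B]=1$.\\
{\rm(b)} For type I, $\{i-1,i\}$ is a split if and only if $S$ is a subgroup.\\
Finally, $Q$ is critical if and only if the datum is proper.
\end{lemma}
\begin{proof}
By (\ref{e:trace}), $f(x_1\cdots x_\ell)=f(x_2\cdots x_\ell\,\sigma(x_1))$. So, up to renaming symbols, shifting the coordinates only exchanges the roles of $A$ and $B$, and it suffices to consider $i=2$. The identity $x_1x_2x_3=(x_1\cdot x_2x_3x_2^{-1})x_2$ shows that $Q$ is cyclic, and also that $\{1,3\}$ is a split if $[A,B]=1$.

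Conversely, let $\{1,3\}$ be a split, $a\in A$ and $b\in B$. The pairs $(x_1,x_3)=(a,1)$ and $(1,a)$ have a common completion with $x_2=1$, so they have the same completions. As $x_4\cdots x_\ell$ takes all values in $P$, we get $f(abw)=f(baw)$ for all $w\in P$. Hence $f(1)=f(ba(ab)^{-1})$. This commutator lies in $A$, so it equals $1$. This proves (a).

If $S$ is a subgroup, $Q$ is given by $Sx_1x_2=S(x_3\cdots x_\ell)^{-1}$, and $\{1,2\}$ is a split. Conversely, let $\{1,2\}$ be a split and $s=ab\in S$, where $a\in A$, $b\in B$. The pairs $(a,b)$ and $(1,1)$ have a common completion, so $sw\in S\iff w\in S$ for all $w\in P$. Thus $sS=S$ for every $s\in S$, and $S$ is a subgroup. This proves (b).

For type I the last assertion now follows from Lemma~\ref{l:pairs}. For type II, that lemma shows that $Q$ is irreducible if and only if $[A,B]\ne1$. Assume this, and consider $Q_{\infty=c}$. Take $s\in A\cap f^{-1}(c)$. The substitution $x_\ell\mapsto x_\ell s^{-1}$ turns $Q_{\infty=c}$ into the type I code with the set $f^{-1}(c)s^{-1}$ and the automorphism $g\mapsto s\sigma(g)s^{-1}$. That code is reducible if and only if $f^{-1}(c)s^{-1}$ is a subgroup.
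\end{proof}

Call a pair $(p,u)$ \emph{admissible} if $p$ is a prime, $u>1$ is a prime power, and $p\mid u-1$. We state the main theorem here and derive it from Theorems~\ref{t:struct}--\ref{t:orders}, whose proofs do not use it.

\begin{theorem}\label{t:main}
Let $n\ge4$ and let $q$ be a positive integer. A critical $n$-quasigroup of order $q$ exists if and only if at least one of the following holds:\\
{\rm(i)} $q$ is divisible by the cube of a prime;\\
{\rm(ii)} $n$ is odd and $q=pum$, where $(p,u)$ is admissible and $m>1$ is an integer;\\
{\rm(iii)} $n$ is even, $q$ is even, and $q\ge4$;\\
{\rm(iv)} $n$ is even and $q$ is divisible by $\lcm(p,p')\,uu'$ for some admissible pairs $(p,u)$ and $(p',u')$, possibly equal.
\end{theorem}
\begin{proof}
Sufficiency follows from Theorem~\ref{t:orders} and Lemma~\ref{l:datum}, with type I and $\ell=n+1$. For $n\ge5$, necessity follows from Theorems~\ref{t:struct} and~\ref{t:orders}.

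Let $n=4$. A $4$-quasigroup of order at most $2$ is equivalent to an iterated group and so is reducible. Even orders $q\ge4$ satisfy (iii). If $q$ is odd, Theorems~\ref{t:four} and~\ref{t:orders}(b) show that a divisor of $q$ satisfies (i) or (iv), and then so does $q$.
\end{proof}

\begin{remark}
For odd $n\ge5$ the orders are $8,12,16,18,20,24,27,28,30,\dots$. For even $n\ge4$ they are $4,6,8,10,\dots$ together with the odd numbers $27,81,125,135,147,\dots$. Every infinite order occurs for every $n\ge4$, by the direct product described at the start of the proof of Theorem~\ref{t:orders}.
\end{remark}

\section{Structure of critical $n$-quasigroups for $n\ge5$}\label{s:struct}

In this section the order may be infinite.

\begin{theorem}\label{t:struct}
For $n\ge5$, an $n$-quasigroup is critical if and only if it is equivalent to the code {\rm(\ref{e:constr})} of a proper datum. The datum is odd of type I if $n$ is even; it is even of type I, or of type II, if $n$ is odd.
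\end{theorem}

This follows from Lemma~\ref{l:datum} and Lemmas~\ref{l:cycle} and~\ref{l:coord} below. Both proofs use the following operation. Suppose that $\{i-1,i+1\}$ is a split of $Q_{i=b}$ for every $b$. A \emph{move at $i$} in a word with $x_i=b$ replaces $(x_{i-1},x_{i+1})$ by a pair having the same completions in $Q_{i=b}$. One entry of the new pair can be chosen freely. The other is then determined by this choice and by $x_{i-1},x_i,x_{i+1}$ alone. Moves take codewords to codewords and are reversible. We shall often use that two codewords agreeing outside one coordinate are equal.

\begin{lemma}\label{l:cycle}
Every critical $n$-quasigroup $Q$ with $n\ge5$ is cyclic.
\end{lemma}
\begin{proof}
Define a graph $\Gamma$ on $V$ by joining $u$ and $v$ if some retract $Q_{u=a,v=b}$ is irreducible. By \cite[Theorem~1]{KP}, $\Gamma$ has an edge.

Let $Q_{u=a,v=b}$ be irreducible. The code $Q_{u=a}$ has a nontrivial split containing $v$, and this split must be a pair $\{v,w\}$. Hence all the retracts $Q_{u=a,v=b'}$ and $Q_{u=a,w=c}$ are equivalent to each other. Exchanging $u$ and $v$, we see that \emph{all} the retracts obtained by fixing the two ends of an edge are irreducible. So the argument applies to every $a$, and $w$ is a neighbour of $u$. No $t\notin\{u,v,w\}$ is a neighbour of $u$, since $\{v,w\}$ is a nontrivial split of $Q_{u=a,t=c}$, a code of length $n-1\ge4$. Thus a non-isolated vertex $u$ has exactly two neighbours, and they form a split of every $Q_{u=a}$.

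Consequently $\Gamma$ contains a cycle $\mathbb Z_\ell$, $\ell\ge3$, at every vertex of which we can make moves. Put $W=V\setminus\mathbb Z_\ell$.

Let $\ell$ be odd. The sequence $0,2,4,\dots$ runs through all of $\mathbb Z_\ell$. By successive moves at $1,3,5,\dots$ we can therefore give all the coordinates in $\mathbb Z_\ell$, except the last of this sequence, a fixed value. This does not change the completions of a word of $\Sigma^{\mathbb Z_\ell}$, and two words so reduced are equal if they have a common completion. Hence, if $W\neq\emptyset$, then $\mathbb Z_\ell$ is a split. Irreducibility gives $|W|\le1$.

Let $\ell$ be even, and suppose $W\ne\emptyset$. Write a coordinate from $W$ as a function $F$ of the others. Let $x$ and $x'$ differ only in the positions $\pm1$, with $F(x)=F(x')$. Apply to $x$ moves at $2,4,\dots,\ell-2$, where the first changes $x_1$ to $x'_1$ and each of the others restores the entry disturbed by the preceding one. The result agrees with $x'$ outside the position $-1$, so it is $x'$. These moves do not involve $x_0$, so $F(x)=F(x')$ survives a common change of $x_0$. It also survives a common change of the other arguments outside $\{-1,1\}$, since this pair is a split of every $Q_{0=a}$. So $\{-1,1\}$ is a split of $Q$, a contradiction. Hence $W=\emptyset$.

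In both cases $\ell\ge n\ge5$.
\end{proof}

\begin{lemma}\label{l:coord}
Let $Q$ be a cyclic code. If its length is $5$, assume that all the retracts $Q_{i-1=a,\,i+1=b}$ are equivalent to multiplication tables of groups. Then, after renaming the symbols, $Q$ is the code of a datum.
\end{lemma}
\begin{proof}
For $x\in\Sigma^\ell$, let $F(x)$ be the corresponding value of $x_\infty$ if $\infty\in V$, and the indicator of $x\in Q$ otherwise. Moves preserve $F$.

\emph{Step 1: groups.} A move at $i+1$ with $x_{i+1}=b$ that changes $x_{i+2}$ from $d$ to $d'$ applies a permutation to $x_i$. As $d,d'$ vary, these permutations form a transitive set $\mathcal R_i(b)$. Define $\mathcal L_i(a)$ in the same way by the moves at $i-1$ with $x_{i-1}=a$.

The sets $\mathcal L_i(a)$ and $\mathcal R_i(b)$ commute elementwise. Indeed, if the length is at least $6$, any values of $x_{i-2},\dots,x_{i+2}$ occur in a codeword, and making the two moves in either order gives codewords that agree outside the position $i$. If the length is $5$, the retract $Q_{i-1=a,\,i+1=b}$ can be written as $x_{i-2}x_ix_{i+2}=1$ in a group, and the two sets consist of its left and right translations.

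The centralizer of a transitive set of permutations is a semiregular group. So $\mathcal L_i(a)$ and $\mathcal R_i(b)$ are regular groups, each the centralizer of the other, and they do not depend on $a$ and $b$. They are the left and right translations of a group structure $G_i$ on the $i$th alphabet. The identity elements can be chosen freely; if $\infty\notin V$, we choose them to form a codeword.

The move at $i$ with $x_i=b$ that changes $x_{i+1}$ from $y$ to $1$ multiplies $x_{i-1}$ on the right by some element $\theta_{i,b}(y)$. Thus $\theta=\theta_{i,b}$ is a bijection $G_{i+1}\to G_{i-1}$ with $\theta(1)=1$, and the moves at $i$ are the replacements that preserve $x_{i-1}\theta_{i,x_i}(x_{i+1})$. The move changing $x_{i-1}$ from $\theta(y')$ to $1$ acts on $G_{i+1}$ by $y\mapsto\theta^{-1}(\theta(y')\theta(y))$. This is a left translation taking $1$ to $y'$, so $\theta$ is an isomorphism. We identify $G_1,G_3,\dots$ with one group $A$, and $G_2,G_4,\dots$ with one group $B$, so that $\theta_{i,1}$ is the identity map for $1<i<\ell$.

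\emph{Step 2: a semidirect product.} Let $i\ge2$ be even, $i+3\le\ell$, and let $b,b'\in B$, $y\in A$. Take a codeword with the entries $(a,b,1,b',y)$, for some $a$, in the positions $i-1,\dots,i+3$. Moves at $i+2$, $i$, $i+1$, and moves at $i+1$, $i+2$, $i$, turn these entries into
\[
(a\,\theta_{i,b}\theta_{i+2,b'}(y),\,bb',1,1,1)\quad\text{and}\quad(a\,\theta_{i,bb'}(y),\,bb',1,1,1),
\]
respectively. Hence $\theta_{i,b}\theta_{i+2,b'}=\theta_{i,bb'}$. Taking $b=1$, we see that $\theta_{i,b}$ is the same for all even $i<\ell$. It follows that these maps define an action of $B$ on $A$. Let $\tilde P=A\rtimes B$, where $bab^{-1}=\theta_{2,b}(a)$.

The product $x_1\cdots x_\ell\in\tilde P$ is preserved by the moves at even $i<\ell$, and by the moves at odd $i$, $1<i<\ell$, with $x_i=1$. Using the former and then the latter, we can bring any word to the form $(a,b,1,\dots,1)$. Therefore $F(x)=f(x_1\cdots x_\ell)$ for a function $f$ on $\tilde P$.

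\emph{Step 3: closing the cycle.} Apply a move at $\ell$ to $(a,x_2,x_3,1,\dots,1)$, and a move at $1$ to $(1,b,x_3,x_4,1,\dots,1)$. Since $\ell\ge5$ and $\tilde P=BA=AB$, we obtain
\[
f(aw)=f(w\,\theta_{\ell,1}(a)),\qquad f(bw)=f(w\,\theta_{1,1}(b))\qquad(a\in A,\ b\in B,\ w\in\tilde P).
\]
Here $\theta_{\ell,1}$ and $\theta_{1,1}$ map $A$ and $B$ onto $A$ and $B$ if $\ell$ is even, and onto $B$ and $A$ if $\ell$ is odd. Hence the subgroup
\[
\Pi=\{(g,g'):f(gw)=f(wg')\text{ for all }w\}\le\tilde P\times\tilde P
\]
projects onto both factors. It follows that $T=\{g:(g,1)\in\Pi\}$ and $T'=\{g:(1,g)\in\Pi\}$ are normal in $\tilde P$. They then coincide, because each consists of the elements $t$ such that $f(wtw')=f(ww')$ for all $w,w'$. So $f$ is a function on $P=\tilde P/T$, and $\Pi$ induces an automorphism $\sigma$ of $P$ satisfying (\ref{e:trace}).

Changing one entry of $(1,\dots,1)$ changes $F$, so $A$ and $B$ embed in $P$. The subgroup $A$ is normal. A move at $3$ in $(x_1,x_2,a,b,1,\dots,1)$ gives $f(wab)=f(w\,\theta_{3,a}(b)\,a)$ for all $w$. Thus $aba^{-1}=\theta_{3,a}(b)$ in $P$, and $B$ is normal as well. The automorphism $\sigma$ has the parity of $\ell$. Finally, the required behaviour of $f$ on the cosets of $A$ and $B$ is the defining property of a code, applied to $x_1$ and to $x_2$.
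\end{proof}

\section{Critical $4$-quasigroups}\label{s:four}

Lemma~\ref{l:cycle} does not cover $n=4$, and Lemma~\ref{l:coord} has an extra hypothesis there. The next statement suffices for Theorem~\ref{t:main}.

\begin{theorem}\label{t:four}
If there is a critical $4$-quasigroup of finite odd order $q$, then there is a proper odd datum of type I whose order divides $q$.
\end{theorem}

We first show that such a quasigroup is cyclic.

\begin{lemma}\label{l:pentagon}
Every critical $4$-quasigroup $Q$ of finite odd order $q$ is cyclic.
\end{lemma}
\begin{proof}
For a pair $X\subset V$ and $i\notin X$, let $D_i(X)$ be the set of all $a$ such that $X$ is a split of $Q_{i=a}$. It depends only on the partition of $V\setminus\{i\}$ into $X$ and the complementary pair. For each $i$ there are three such partitions, and their sets $D_i$ cover $\Sigma$. Call $X$ \emph{shared} if $D_i(X)\ne\emptyset$ for at least two coordinates $i$.

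\emph{Step 1: if $X$ is shared, then $|D_i(X)|\le q/3$ for all $i\notin X$.} Fixing the three coordinates outside $X$ at $x,y,z$ leaves the graph of a permutation $\lambda(x,y,z)$ of $\Sigma$. On a \emph{line} of $\Sigma^3$ (two of $x,y,z$ fixed), the values of $\lambda$ form a sharply transitive set. Call a \emph{plane} (one of $x,y,z$ fixed) \emph{flat} if $X$ is a split of the corresponding retract. All lines of a flat plane have the same set of values. The other two possible splits of the retract mean that, on the plane $z=c$ say, $\lambda$ has the form $\alpha(x)\beta(y)$ or the form $\beta(y)\alpha(x)$. In the first case
\begin{equation}\label{e:prod}
\lambda(x,y,c)=\lambda(x,0,c)\,\lambda(0,0,c)^{-1}\,\lambda(0,y,c),
\end{equation}
where $0$ is any symbol; in the second, the order of the factors is reversed.

As $X$ is shared, we may assume that the planes $x=0$ and $y=0$ are flat. Then all flat planes have one and the same set of values $\Lambda$. Since $X$ is not a split of $Q$, some value $\lambda(a,b,c)$ lies outside $\Lambda$. The three planes through $(a,b,c)$ are not flat, so $\lambda$ is a product on each of them. The groups $N_l=\{\mu:\mu\Lambda=\Lambda\}$ and $N_r=\{\mu:\Lambda\mu=\Lambda\}$ act freely on $\Lambda$, so their orders divide $q$. If one of them had order $q$, then $\Lambda$ would be a coset of a group, and (\ref{e:prod}) or its reverse would give $\lambda(a,b,c)\in\Lambda$. As $q$ is odd, $|N_l|,|N_r|\le q/3$.

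Suppose $\lambda=\alpha(x)\beta(y)$ on the plane $z=c$. Every $x$ that defines a flat plane satisfies $\alpha(x)\beta(\Sigma)=\Lambda$. So the corresponding distinct permutations $\alpha(x)$ lie in one coset of $N_l$, and there are at most $q/3$ of them. For the reverse order use $N_r$. The same argument applies to $y$ and, with the plane $x=a$, to $z$.

\emph{Step 2.} Suppose that for each $i$ there is a partition of $V\setminus\{i\}$ with $D_i\ne\emptyset$ and with neither pair shared. The ten pairs so obtained are distinct, so they are all the pairs in $V$. Then no pair is shared, and the chosen partition is a split of $Q_{i=a}$ for every $a$. The five partitions define a $1$-factorization of $K_6$, which is unique up to isomorphism. So we can name the coordinates in such a way that the $i$th partition is $\{i-1,i+1\}$, $\{i-2,i+2\}$. Thus $Q$ is cyclic.

Otherwise, by Step 1, for some $i$ all three sets $D_i$ have size at most $q/3$, and hence are nonempty. Let $j\ne i$. In any partition of $V\setminus\{j\}$ with $D_j\ne\emptyset$, the pair not containing $i$ is then shared. By Step 1 again, for every coordinate $j$ the three sets $D_j$ have size exactly $q/3$ and are disjoint. We show that this is impossible.

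\emph{Step 3.} Fix $X$ and use the notation of Step 1, with all three planes $x=0$, $y=0$, $z=0$ flat. Identify a value of $x$ with $\lambda(x,0,0)\in\Lambda$, and similarly for $y$ and $z$. Let $\Lambda_{xy}\subset\Lambda$ be the set of values $c$ of $z$ such that $\lambda$ has the form $\alpha(x)\beta(y)$ on the plane $z=c$. Define $\Lambda_{yx}$, $\Lambda_{xz}$, and so on, likewise. These six sets have size $q/3$, and $\Lambda_{xz}\cap\Lambda_{zx}=\emptyset$.

For $b\in\Lambda_{xz}$ and $c\in\Lambda_{xy}$, formula (\ref{e:prod}) in the planes $z=c$ and $y=b$ gives
\[
\lambda(x,0,c)\,c^{-1}\lambda(0,b,c)=\lambda(x,b,c)=\lambda(x,b,0)\,b^{-1}\lambda(0,b,c).
\]
Varying $x$, we get $\Lambda c^{-1}=\Lambda b^{-1}$. So $\Lambda_{xz}\cup\Lambda_{xy}$ lies in one coset of $N_r$, whence $\Lambda_{xz}=\Lambda_{xy}$. In the same way any two of the six sets with the same first index coincide, and, using $N_l$, so do any two with the same second index. Hence $\Lambda_{xz}=\Lambda_{xy}=\Lambda_{zy}=\Lambda_{zx}$, a contradiction.
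\end{proof}

Now let $Q$ be any cyclic code of length $5$ and finite order, written as $x_0=F(x,y,z,t)$, where $(x,y,z,t)=(x_1,x_2,x_3,x_4)$. Rename the symbols so that, for some $e\in\Sigma$, fixing any three arguments of $F$ at $e$ gives the identity map. Put $y\circ z=F(e,y,z,e)$ and $z\cdot t=F(e,e,z,t)$. The splits of the retracts with one argument equal to $e$ give
\begin{equation}\label{e:faces}
\begin{aligned}
F(e,y,z,t)&=y\circ(z\cdot t),&\qquad F(x,e,z,t)&=(x\circ z)\cdot t,\\
F(x,y,e,t)&=x\cdot(y\circ t),& F(x,y,z,e)&=(x\cdot y)\circ z.
\end{aligned}
\end{equation}
(Each of these retracts is a superposition of two binary retracts, which are identified by setting one more argument equal to $e$.)

Let $T_0,T_1,T_2,T_3$ be the sets of permutations
\[
M_a:b\mapsto a\circ b,\qquad L_a:b\mapsto a\cdot b,\qquad R_a:b\mapsto b\circ a,\qquad b\mapsto b\cdot a\qquad(a\in\Sigma),
\]
respectively, with indices modulo $4$. Let $\mathcal G$ be the group that they generate. The quasigroup $\tilde F(x,y,z,t)=F(z,x,t,y)$ is also cyclic, since doubling the indices preserves cyclicity for length $5$. By (\ref{e:faces}), its sets are $\tilde T_j=T_{j-1}$. So any general statement about the sets $T_j$ remains true when their indices are shifted.

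Let $C_j$ be the centralizer of $T_{j+2}$ in the symmetric group on $\Sigma$. It is semiregular. For $c\in C_0$ we have $c(a\circ b)=c(a)\circ b$, that is, $cM_a=M_{c(a)}$. Hence
\begin{equation}\label{e:C}
C_jT_j=T_j,\qquad C_j\subseteq T_j.
\end{equation}
Let $U_j$ be the group generated by the commutators $g^{-1}hgh^{-1}$ with $g\in T_{j-1}$, $h\in T_j$.

\begin{lemma}\label{l:U}
For every $j$, we have $U_j\le C_j$, $U_j$ is normal in $\mathcal G$, and $T_{j-1}T_{j-1}\subseteq U_jT_{j-1}$. If some $U_j$ is trivial, then $Q$ is reducible.
\end{lemma}
\begin{proof}
It suffices to take $j=2$. Put $k(x,z)=L_x^{-1}L_{x\circ z}L_z^{-1}$. Use the split $\{y,t\}$ for fixed $z$, the split $\{z,t\}$ for fixed $x$, and the split $\{x,y\}$ for fixed $t$. Together with (\ref{e:faces}), they give, respectively,
\begin{equation}\label{e:three}
F(x,y,z,t)=L_x\,k(x,z)M_yL_z(t)=L_xM_y\,k(x,z)L_z(t)=R_{z\cdot t}R_t^{-1}L_xR_t(y).
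\end{equation}
The first two expressions show that $k(x,z)\in C_2$. The first and the third show that
\[
L_x\,k(x,z)R_w=R_wR_t^{-1}L_xR_t,\qquad\text{where }w=z\cdot t.
\]
For $t=e$ this reads $k(x,z)=L_x^{-1}R_zL_xR_z^{-1}$. So the elements $k(x,z)$ generate $U_2$, and $U_2\le C_2$. Substituting this expression into the general identity, we get
\[
R_w^{-1}k(x,z)R_w=\bigl(R_w^{-1}k(x,w)R_w\bigr)\bigl(R_t^{-1}k(x,t)R_t\bigr)^{-1},\qquad w=z\cdot t.
\]
Choosing $z$ so that $w=e$, we find that $R_t^{-1}k(x,t)R_t\in U_2$ for all $x,t$. The same identity then shows that $T_2$ normalizes $U_2$. The set $T_0$ centralizes $U_2$. Next, $L_x^{-1}R_cL_x=k(x,c)R_c$. By (\ref{e:C}), this shows that $T_1$ normalizes both $T_2$ and $U_2$.

Shifting indices, we see that $T_3$ normalizes $T_0$, and therefore $C_2$. The partition of $\Sigma$ into $U_2$-orbits is preserved by $T_0$, $T_1$ and $T_2$. The points $x\circ z=L_xk(x,z)L_z(e)$ and $x\cdot z$ lie in the same orbit, so $T_3$ preserves the partition too. A subgroup of the semiregular group $C_2$ is determined by its orbits, so $T_3$ normalizes $U_2$. Thus $U_2$ is normal in $\mathcal G$.

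Now $L_{x\circ z}=L_xk(x,z)L_z\in U_2L_xL_z$, which gives $T_1T_1\subseteq U_2T_1$. If $U_2=1$, then $F=x\cdot(y\circ(z\cdot t))$ by (\ref{e:three}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:four}]
By Lemmas~\ref{l:pentagon} and~\ref{l:U}, it is enough to prove the following by induction on $q$: if a cyclic code of length $5$ and finite order $q$ has all $U_j\ne1$, then there is a proper odd datum of type I whose order divides $q$.

Among the nontrivial normal subgroups of $\mathcal G$ contained in some $U_j$, choose one, $Z$, of least order. Its orbits have size $|Z|$ and are permuted by $\mathcal G$. So the partition into orbits is compatible with $\circ$ and $\cdot$, and also with $F=L_{x\circ z}L_z^{-1}M_yL_z(t)$. We obtain a quotient $4$-quasigroup of order $q/|Z|$.

Splits of retracts pass to the quotient. Indeed, three codewords $(\bar u,\bar v)$, $(\bar u',\bar v)$, $(\bar u,\bar v')$ of a retract of the quotient lift to codewords $(u,v)$, $(u',v)$, $(u,v')$ of a retract of $Q$, and then $(u',v')$ is a codeword as well. So the quotient is cyclic, and its groups $\bar U_j$ are the images of the $U_j$. If all of them are nontrivial, we apply the induction hypothesis.

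Otherwise the orbits of some $U_j$ lie inside those of $Z$. Then $|U_j|\le|Z|$, and $U_j$ is a minimal normal subgroup of $\mathcal G$. We may assume that $j=2$. There are two cases.

1) $U_2\le U_1$. Then $T_1T_1\subseteq U_2T_1\subseteq C_1T_1=T_1$.

2) $U_1\cap U_2=1$. For $g\in U_1\subseteq T_1$ and $h\in T_2$, the commutator $g^{-1}hgh^{-1}$ lies in $U_1\cap U_2$. So $U_1\le C_0$, and $T_0T_0\subseteq U_1T_0\subseteq C_0T_0=T_0$.

Thus some $T_j$ is a group. After shifting indices we may assume that it is $T_0$, so $\circ$ is associative. Since $\{i-2,i+2\}$ is a split of $Q_{i=a}$, the retracts $Q_{i=a,\,i+2=b}$ and $Q_{i=a,\,i-2=b'}$ are equivalent for all $b,b'$. Going round the cycle, we see that all the retracts $Q_{i-1=a,\,i+1=b}$ are equivalent to $Q_{4=e,\,1=e}$, which is the table of $\circ$. By Lemma~\ref{l:coord}, $Q$ is the code of an odd datum of type I.

It remains to show that this datum is proper. If $[A,B]=1$, then $\{x,z\}$ is a split by Lemma~\ref{l:datum}(a). Then $F(x,y,e,t)=F(e,y,x,t)$, that is, $L_xM_y=M_yL_x$ and $U_1=1$. If $S$ is a subgroup, then $\{x,y\}$ is a split by Lemma~\ref{l:datum}(b). Then $F(x,y,e,t)=F(e,x\cdot y,e,t)$, that is, $L_xR_t=R_tL_x$ and $U_2=1$. Both are excluded by hypothesis.
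\end{proof}

\section{Orders of proper data}\label{s:orders}

\begin{theorem}\label{t:orders}
Let $q$ be a positive integer.\\
{\rm(a)} The following are equivalent:
\begin{itemize}
\item[\rm(a1)] there is a proper even datum of type I and order $q$;
\item[\rm(a2)] there is a proper datum of order $q$ that is even of type I or is of type II;
\item[\rm(a3)] there is a non-abelian group of order $q$ with nontrivial centre;
\item[\rm(a4)] $q$ is divisible by the cube of a prime, or $q=pum$ with $(p,u)$ admissible and $m>1$.
\end{itemize}
{\rm(b)} A proper odd datum of type I and order $q$ exists if and only if $q\ge4$ is even, or $q$ is divisible by the cube of a prime, or $q$ is divisible by $\lcm(p,p')\,uu'$ for some admissible pairs $(p,u)$, $(p',u')$.
\end{theorem}

We need one fact about finite groups. As usual, $G'$ denotes the commutator subgroup.

\begin{lemma}\label{l:MM}
If $G$ is a non-abelian group of cube-free order, there is an admissible pair $(p,u)$ such that $pu$ divides $|G|$ and $u$ divides $|G'|$.
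\end{lemma}
\begin{proof}
By the theorem of Miller and Moreno \cite{MM}, a minimal non-abelian subgroup of $G$ either has prime power order or is a semidirect product $U\rtimes C$. In the latter case $U$ is an elementary abelian $r$-group, and $C$ is a cyclic $p$-group, $p\ne r$, acting irreducibly and nontrivially on $U$. The former case is impossible, as $|G|$ is cube-free. So $U=[U,C]\le G'$. Since $C$ fixes only the identity of $U$, we have $|U|\equiv1\bmod p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:orders}]
Let $Z$ be any abelian group. A proper datum of type I remains proper if we replace $P,A,B,\sigma,S$ by $P\times Z$, $A\times Z$, $B\times Z$, $\sigma\times\mathrm{id}$, $S\times\{1\}$. So the orders of such data are closed under taking multiples.

For any datum, put $K=A\cap B$; then $[A,B]\le K$. By (\ref{e:trace}),
\begin{equation}\label{e:twist}
f(gw\sigma(g)^{-1})=f(w)\qquad\text{for all }g,w\in P.
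\end{equation}
If $k\in K$, then $k\sigma(k)^{-1}\in A$ and $f(k\sigma(k)^{-1})=f(1)$. Hence $\sigma$ fixes $K$ pointwise.

\medskip
(a) The implication (a1)$\Rightarrow$(a2) is trivial.

(a2)$\Rightarrow$(a3). Consider first an even datum of type I. For $g\in A$, the element $g\sigma(g)^{-1}$ lies in $S\cap A=\{1\}$, and similarly for $B$. So $\sigma=\mathrm{id}$. For $s\in S$ and $g\in A$ we now have $gsg^{-1}\in S\cap sA=\{s\}$, and similarly for $B$. So $S$ is central. As $P=AS$, we get $A'=P'\ge[A,B]\ne1$. The finite set $S$ is not a subgroup, so $ss'=s''a$ for some $s,s',s''\in S$ and $1\ne a\in A$. This element $a$ is central.

For type II, (\ref{e:twist}) shows that an element fixed by $\sigma$ commutes with every $w\in A\cup B$, and so is central. In particular, $K$ is central, and $K\ge[A,B]\neq1$. For $a\in A$ and $g=a\sigma(a)$ we have $g\sigma(g)^{-1}\in A$, so $\sigma(g)=g$ by (\ref{e:twist}). Thus $P$ is the product of $A$ and the centre of $P$, and again $A'=P'\ne1$. In both cases $A$ is the required group.

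(a3)$\Rightarrow$(a4). Let $G$ be such a group, with $q$ cube-free. Its Sylow subgroups are abelian, so it is not nilpotent. Hence its quotient by the centre is non-abelian, and we apply Lemma~\ref{l:MM} to this quotient.

(a4)$\Rightarrow$(a1). Let $G$ be a non-abelian group of order $p^3$, or $G=(\mathbb F_u\rtimes\mathbb Z_p)\times\mathbb Z_m$ with a nontrivial action. In either case there is an epimorphism $\pi:G\to\mathbb Z_p$ with a central element $z\ne1$ in its kernel. Adjoin to $G$ a central element $s$ with $s^p=z$, obtaining a group $P$ of order $p|G|$. Put
\[
A=G,\qquad B=\{gs^i: g\in G,\ \pi(g)=i \bmod p\},\qquad \sigma=\mathrm{id},\qquad S=\{1,s,\dots,s^{p-1}\}.
\]
The subgroups $A$ and $B$ are distinct and normal of index $p$, and $S$ is a central transversal of both. Since $P=BS$ and $A$ is non-abelian, $[A,B]\ne1$. Since $s^p=z\notin S$, the set $S$ is not a subgroup.

\medskip
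(b) \emph{Sufficiency.} We give three proper odd data. It is enough to check $gS=S\sigma(g)$ for generators $g$ of $P$.

1) Order $2m$, $m\ge2$. Take the dihedral group $P=\langle r,t\mid r^{2m}=t^2=(rt)^2=1\rangle$ and
\[
A=\langle r^2,t\rangle,\qquad B=\langle r^2,rt\rangle,\qquad \sigma(r)=r,\quad\sigma(t)=r^{-1}t,\qquad S=\{1,r\}.
\]
Then $rS=Sr$ and $tS=\{t,r^{-1}t\}=S\sigma(t)$. As $r^2\ne1$, the set $S$ is not a subgroup, and $t$ does not commute with $rt$.

2) Order $p^3$, $p$ odd. Let $\omega$ be a nonzero alternating bilinear form on $\mathbb F_p^2$. Take $P=\mathbb F_p^2\times\mathbb F_p^2\times\mathbb F_p$ with the product
\[
(a,b,z)(a',b',z')=\bigl(a+a',\ b+b',\ z+z'+\omega(a,b')+\omega(b,a')\bigr).
\]
Put $A=\{(a,0,z)\}$, $B=\{(0,b,z)\}$, $\sigma(a,b,z)=(b,a,z)$ and $S=\{(a,-a,0)\}$. We have
\[
(c,0,0)(a,-a,0)=(a+c,-a,\omega(a,c))=(a+c,-a-c,0)(0,c,0).
\]
This gives $gS=S\sigma(g)$ for $g=(c,0,0)$ and, after applying $\sigma$, for $g=(0,c,0)$; for $g=(0,0,z)$ it is clear. The commutator of $(a,0,0)$ and $(0,b,0)$ is $(0,0,2\omega(a,b))$. The product $(a,-a,0)(b,-b,0)$ has last entry $-2\omega(a,b)$. So the datum is proper.

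3) Order $\lcm(p,p')\,uu'$. Let a cyclic group $C$ of order $\lcm(p,p')$ act nontrivially on the additive groups $\mathbb F_u$ and $\mathbb F_{u'}$. Put $H=\mathbb F_u\rtimes C$ and $P=\mathbb F_{u'}\rtimes(H\times H)$, where $(h,h')$ acts as the image of $hh'$ in $C$. Let $A=\mathbb F_{u'}\rtimes(H\times1)$ and $B=\mathbb F_{u'}\rtimes(1\times H)$. Let $\sigma$ fix $\mathbb F_{u'}$ pointwise and exchange the two copies of $H$, and put $S=\{(h,h^{-1}):h\in H\}$. The set $S$ centralizes $\mathbb F_{u'}$, and $(g,1)S=S(1,g)$, $(1,g)S=S(g,1)$. It is not a subgroup, because $H$ is non-abelian. Finally, $B$ does not centralize $\mathbb F_{u'}\le A$.

\medskip
\emph{Necessity.} Since $[A,B]\ne1$, we have $K\ne1$, and $A\ne K$ because $S\ne\{1\}$. So $q\ge4$, and we may assume that $q$ is odd and cube-free. Put $H=A/K$ and $s(g)=g\sigma(g)^{-1}$. By (\ref{e:twist}), $s(g)\in S$. As $s(a)\in aB$ for $a\in A$, we have $S=s(A)$ and $|S|=|H|$. Also $\sigma(S)=S$, since $\sigma(s(g))=s(\sigma(g))$. For $k\in K$, applying $\sigma$ to $g^{-1}kg\in K$ gives $\sigma(g)^{-1}k\sigma(g)=g^{-1}kg$. So $S$ centralizes $K$.

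\emph{$H$ is non-abelian.} Otherwise $P/K\cong H\times H$ is abelian, and $g\mapsto s(g)K$ is a homomorphism. Then $SK$ is a subgroup of order $q$. The group $D=\langle S\rangle\le SK$ has the central subgroup $D\cap K$ with abelian quotient. It is therefore nilpotent of cube-free order, and hence abelian. So $s$ restricts to an endomorphism of $D$, and $s(D)$ is a subgroup contained in $S$. For $a\in A$,
\[
s(s(a))=a\,\sigma(a)^{-1}\sigma^2(a)\,\sigma(a)^{-1}\in\sigma(a)^{-2}A.
\]
As $P/A$ has odd order, $s(D)$ meets every coset of $A$. Thus $S=s(D)$ is a subgroup, a contradiction.

\emph{$K$ is not central in $A$.} Otherwise $K$ is central in $P=AS$. Then $c(a,a')=[a,\sigma(a')]$ defines a nontrivial bimultiplicative map $H/H'\times H/H'\to K$. The elements $s(\sigma(a))$ and $s(a^{-1})$ of $S$ both lie in $\sigma(a)A$, so they are equal. Reducing this equality modulo $B$ gives $\sigma^2(a)\in aK$. Hence
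\[
c(a,a)=\sigma(c(a,a))=[\sigma(a),a]=c(a,a)^{-1},
\]
and $c(a,a)=1$ because $|K|$ is odd. So $c$ is alternating. It is nontrivial on some Sylow $p$-subgroup of $H/H'$, which cannot then be cyclic. Thus $p^2$ divides $|H|$ and $p$ divides $|K|$, contrary to the assumption that $q$ is cube-free.

By Lemma~\ref{l:MM}, there is an admissible pair $(p,u)$ with $pu\mid|H|$ and $u\mid|H'|$. If $K$ is non-abelian, the same lemma gives an admissible pair $(p',u')$ with $p'u'\mid|K|$, and $pp'uu'$ divides $q$.

Let $K$ be abelian. Then $P/K=A/K\times B/K$ acts on $K$ by conjugation. The elements $a$ and $\sigma(a)$ act in the same way, since $S$ centralizes $K$. So the action of $A$ factors through $H/H'$. This action is nontrivial. Hence, for some prime $p'$ dividing $|H/H'|$, an element of $A$ whose order is a power of $p'$ acts nontrivially on a Sylow $r$-subgroup $K_r$ of $K$. Here $p'\ne r$, because the Sylow subgroups of $A$ are abelian.

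Put $u'=|K_r|\in\{r,r^2\}$. The automorphism group of $K_r$ has order $r-1$ if $u'=r$, and order $r(r-1)$ or $r(r-1)(r^2-1)$ if $u'=r^2$. So $p'\mid u'-1$, and $(p',u')$ is admissible. Both $pu$ and $p'u$ divide $|H|$, so $\lcm(p,p')\,uu'$ divides $|H||K|=q$.
\end{proof}

\begin{remark}
Type II gives no new orders, but proper data of this type do exist. Let $\beta$ be a non-symmetric bilinear form on $\mathbb F_2^2$. Take $P=\mathbb F_2^2\times\mathbb F_2^2\times\mathbb F_2$ with the product
\[
(a,b,z)(a',b',z')=\bigl(a+a',\ b+b',\ z+z'+\beta(a,a')+\beta(b,b')+\beta(b',a)+\beta(a',b)\bigr).
\]
Define $A$, $B$, $\sigma$ as in example 2) above, and put $f(a,b,z)=(a+b,z)$. Then (\ref{e:trace}) holds and $[A,B]\ne1$. The fibre over $(v,z)$ is the coset $\{(a,a,\beta(a,v)+\beta(v,a)):a\in\mathbb F_2^2\}\,(0,v,z)$.
\end{remark}

\section{Remark. Separability of partial Boolean functions}\label{s:bool}

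Let $\varphi$ be a Boolean function defined on the binary words of length $n+1$ whose weight has a given parity. It is \emph{separable} if, for some partition of the variables into two sets of size at least $2$, it is the sum of a function of the first set and a function of the second. The equations
\[
x_0+\dots+x_n=\alpha,\qquad y_0+\dots+y_n=\varphi(x_0,\dots,x_n),
\]
where $\alpha$ is the given parity, define an $n$-quasigroup of order $4$ with the coordinates $(x_i,y_i)\in\mathbb F_2^2$. By \cite[Lemma~1]{K1}, it is reducible if and only if $\varphi$ is separable. Its retracts correspond in the same way to the subfunctions of $\varphi$, up to additive constants.

By Theorem~\ref{t:main}, no quasigroup of order $4$ and odd arity is critical. This answers the question in \cite[Remark~3]{K1}; the case of quadratic functions follows from \cite{Bes}.

\begin{corollary}
Let $n\ge5$ be odd. Every non-separable Boolean function on the even-weight words of length $n+1$ has a non-separable subfunction obtained by fixing one variable.
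\end{corollary}

\end{document}
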